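# Singular Response of a Spin Ladder at Any Impurity Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-leg $S=1/2$ Heisenberg ladder with random nonmagnetic impurities is treated rigorously, with no effective model and with the ladder kept connected. For every concentration $x>0$, the magnetization in a weak field $h$ is at least of order $x^{2/3}h^{1/3}$, the zero-field susceptibility is at least of order $(x/T)^{1/2}$, and the spin gap at length $L$ is at most of order $x^{-1/2}L^{-3/2}$, each up to a logarithmic factor. The ground-state spin correlation has no summable bound uniform in $L$. Thus the critical concentration is zero, and the doped ladder is more singular than the Heisenberg chain. The main step is a bound of order $L^{-2}\ln^2L$ on the finite-size correction to the free energy density.

**Keywords:** spin ladder, nonmagnetic impurity, spin gap, Lieb–Mattis theorem, stable polynomial, dynamical exponent

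---

The spin gap of a low-dimensional antiferromagnet can be very sensitive to missing spins. Much depends on whether the vacancies sever the lattice. In a Haldane chain they do, and the low-temperature response comes from the ends of the segments [1]. A two-leg ladder survives the loss of a site, so the moments released by different vacancies keep interacting. In the ladder compound SrCu$_2$O$_3$, about one percent of Zn produces antiferromagnetic order [2].

Motome, Katoh, Furukawa and Imada [3] studied ladders with two impurities by exact diagonalization and variational Monte Carlo. They proposed a transition at a small critical concentration. Beyond it the correlations would decay algebraically, and the susceptibility and spectrum would resemble those of the antiferromagnetic Heisenberg (AFH) chain.

Later work points to a stronger effect. Sigrist and Furusaki [4] replaced the ladder by an effective chain with couplings of random sign and predicted a Curie law. An approximate renormalization group for that chain gives gaps $\sim L^{-z}$ with $1/z\simeq0.44$ [5]. Numerical studies of the ladder are compatible with this picture [6,7]. Spin-wave theory for the random-sign chain gives $z=3/2$ and an ordered ground state [8,9], whereas quantum Monte Carlo for $S=1/2$ indicates a critical state [10].

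These conclusions are approximate or numerical. The exact results known to us follow from the Lieb–Mattis theorem [11] and concern the total spin of a finite ladder, or of the fragments of a broken one [4,7]. That spin per site vanishes in an infinite connected ladder.

In this paper, we prove power-law bounds for the connected ladder itself. They hold at every concentration and for every ratio of rung to leg exchange. They show that the critical concentration of ref. 3 is zero, that the doped ladder does not behave as an AFH chain at low energy, and that $z\ge3/2$.

The Hamiltonian is
$$
\mathcal H=\sum_{\langle i,j\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-h\sum_iS_i^z \tag{1}
$$
on the occupied sites of a periodic $L\times2$ ladder with $L$ even. The leg and rung couplings are any two positive numbers, and $J$ is the larger. Each even-numbered rung independently carries one impurity with probability $4x$, on either leg with equal probability. The concentration per site is then $x\le1/4$, and the ladder is never disconnected.

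An overline denotes the impurity average, and $\beta=1/T$. The letters $c$ and $C$ denote positive numerical constants, independent of all parameters, which may change from line to line.

Let $\epsilon_i=\pm1$ label the sublattices, and let $Q=\sum_i\epsilon_i$, summed over occupied sites. With $\nu=2xL$ we have $\overline{Q^2}=\nu$ and $\overline{Q^4}\le\nu+3\nu^2$. Hölder's inequality gives
$$
\overline{|Q|}\ge\frac{\nu^{3/2}}{(\nu+3\nu^2)^{1/2}}\ge\frac{\sqrt{2xL}}{2}\qquad(2xL\ge1). \tag{2}
$$

By the Lieb–Mattis theorem, the ground states at $h=0$ form one multiplet of spin $S_0=|Q|/2$. Let $E(M)$ be the lowest zero-field energy with $S^z_{\rm tot}=M$. The spin gap is $\Delta_L=E(S_0+1)-E(S_0)$. Let $f(h,T)$ be the averaged free energy per rung as $L\to\infty$. We write $m=-\partial f/\partial h$, taking either one-sided derivative if they differ, and $\chi=-\partial^2f/\partial h^2|_{h=0}$.

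**Theorem.** *Let $0<x\le1/4$.*

*(a) For every $r$, the correlations averaged over the ground multiplet satisfy*
$$
\liminf_{L\to\infty}\frac1L\sum_{d(i,j)>r}\overline{\epsilon_i\epsilon_j\langle\mathbf S_i\cdot\mathbf S_j\rangle}\ \ge\ \frac x2, \tag{3}
$$
*where the sum is over ordered pairs and $d(i,j)$ is the distance along the ladder.*

*(b) For $0<T\le xJ$,*
$$
\chi(T)\ \ge\ c\left[\frac{x}{JT\ln(J/T)}\right]^{1/2}. \tag{4}
$$

*(c) For $0<h\le xJ$ and $0\le T\le h$,*
$$
m(h,T)\ \ge\ c\left[\frac{x^2h}{J\ln^2(J/h)}\right]^{1/3}. \tag{5}
$$

*(d) For every $\lambda>0$,*
$$
\limsup_{L\to\infty}\ {\rm Prob}\left(\Delta_L\ge\lambda\,\frac{J\ln^2L}{x^{1/2}L^{3/2}}\right)\le C\lambda^{-1/3}. \tag{6}
$$

We first treat the spin correlations of a finite ladder, using the loop representation [12]. Rotate the spins of one sublattice by $\pi$ about the $z$ axis. We use this frame for all operator manipulations below. The exchange $\mathbf S_i\cdot\mathbf S_j$ on a bond becomes $\frac14-\frac12B_{ij}$, where
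$$
B_{ij}=\bigl(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle\bigr)\bigl(\langle{\uparrow\downarrow}|+\langle{\downarrow\uparrow}|\bigr).
$$

At $h=0$, expand $e^{-\beta\mathcal H}$ in products of the $B_{ij}$, which appear with positive coefficients. In the trace, insert the $S^z$ basis between the factors. A factor contributes 1 if its two spins are antiparallel both before and after it and all other spins are unchanged. Otherwise it contributes 0. Each of these conditions equates two of the variables $\epsilon_iS_i^z$.

Hence the Gibbs distribution of the $S_i^z$ has the following form. The sites are partitioned at random into clusters $\gamma$, the clusters receive independent fair signs $\sigma_\gamma$, and $S_i^z=\epsilon_i\sigma_\gamma/2$ for $i\in\gamma$. In particular $4\epsilon_i\epsilon_j\langle S_i^zS_j^z\rangle$ is the probability that $i$ and $j$ share a cluster. The integers $q_\gamma=\sum_{i\in\gamma}\epsilon_i$ satisfy
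$$
2S^z_{\rm tot}=\sum_\gamma\sigma_\gamma q_\gamma,\qquad\sum_\gamma q_\gamma=Q. \tag{7}
$$
There are finitely many partitions, so this description persists as $T\to0$.

In the ground multiplet $|2S^z_{\rm tot}|\le|Q|$, which forces $\sum|q_\gamma|\le|Q|$. The mean of $\sum q_\gamma^2$ is $4S_0(S_0+1)/3\ge Q^2/3$. A cluster has at least $|q_\gamma|$ sites, and at most $4r+2$ sites lie within distance $r$ of a given one. The cluster therefore contains at least $|q_\gamma|(|q_\gamma|-4r-2)$ ordered pairs with $d(i,j)>r$. By rotation invariance, the original spins obey
$$
\sum_{d(i,j)>r}\epsilon_i\epsilon_j\langle\mathbf S_i\cdot\mathbf S_j\rangle\ge\frac34\left[\frac{Q^2}{3}-(4r+2)|Q|\right].
$$
Since $\overline{Q^2}=2xL$ and $\overline{|Q|}\le\sqrt{2xL}$, this proves (a).

Next we bound the uniform response of a finite ladder, whose free energy we call $F_L$. For integer $q$ we have $q^2\ge|q|$ and $\cosh(qu)\ge(\cosh u)^{|q|}$. Since $\sum|q_\gamma|\ge|Q|$, eq. (7) gives at every temperature
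$$
\langle(S^z_{\rm tot})^2\rangle_{h=0}\ge\frac{|Q|}4,\qquad F_L(0)-F_L(h)\ge|Q|\,T\ln\cosh\frac h{2T}. \tag{8}
$$

To control the low-energy spectrum, we use a property of Lee–Yang type [13]. A polynomial is called *stable* if it is identically zero, or if it has no zero with all its variables in the open upper half-plane. Stability is preserved by multiplication, by identifying two variables, by differentiation, by giving a variable a real value, and by limits of bounded degree [14].

**Lemma 1.** *Let $P$ be a product of operators of the kinds*
$$
1+\alpha B_{ij}\ (\alpha\ge0),\qquad e^{\alpha S_i^z}\ (\alpha\text{ real}),\qquad1+zS_i^+,\qquad1+wS_i^-,
$$
*with a separate variable $z$ or $w$ for each factor of the last two kinds. Then ${\rm Tr}\,P$ is stable in the variables $-z$ and $w$. If only the first two kinds occur, $\langle\Omega|\zeta^{N_\uparrow}P|\Omega\rangle$ is stable in $\zeta$. Here $\Omega$ is the sum of all basis states and $N_\uparrow$ counts up spins.*

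*Proof.* Label down and up by $n=0$ and $1$. To a factor $g$, assign the polynomial $\sum_{n,n'}\langle n|g|n'\rangle\prod_iu_i^{n_i}v_i^{1-n_i'}$, with new variables for the sites on which it acts. The four kinds give
$$
(u_1+v_1)(u_2+v_2)+\alpha(u_1+u_2)(v_1+v_2), \tag{9}
$$
$$
e^{\alpha/2}u+e^{-\alpha/2}v,\qquad uv\,(u^{-1}+v^{-1}+z),\qquad u+v+w.
$$
The last three are stable in $u,v,-z,w$, as one sees from the imaginary parts of the sums.

Call the real quadratic form (9) $K$. It has only one positive square, because
$$
4K=(1+\alpha)(u_1+u_2+v_1+v_2)^2-(u_1+v_1-u_2-v_2)^2-\alpha(u_1+u_2-v_1-v_2)^2.
$$
Suppose $K(\xi+i\eta)=0$, with $\xi$ real and all components of $\eta$ positive. Then $K(\xi)=K(\eta)>0$, and $\xi$ and $\eta$ are $K$-orthogonal. So $K$ is positive definite on a plane, a contradiction. Thus (9) is stable.

Multiply the polynomials of all the factors. Wherever the output $u$ of a factor is the input $v$ of the next factor on that site, set $u=v=t$ and take the coefficient of $t$. This preserves stability. It also imposes $n=n'$ and sums over the common value. Doing so cyclically on every site gives the trace. For the second claim, terminate each site instead with the stable polynomials $1+u$ and $v+\zeta$. ∎

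By Lemma 1 and the Trotter formula, $\langle\Omega|\zeta^{N_\uparrow}e^{-\beta\mathcal H}|\Omega\rangle=\sum_kp_k\zeta^k$ has only real zeros. Newton's inequalities give $p_k^2\ge p_{k-1}p_{k+1}$. By the Perron–Frobenius theorem, each $S^z_{\rm tot}$ sector has a lowest state with nonnegative amplitudes, which overlaps $\Omega$. At $h=0$, therefore, $-T\ln p_k$ tends to the corresponding $E(M)$ as $T\to0$, and $E(M)$ is convex.

Let $\Gamma$ be the decrease of the ground-state energy caused by a field $h\ge0$. Convexity and the Lieb–Mattis theorem give
$$
\Gamma\ge\tfrac12h|Q|,\qquad\text{with equality if }h\le\Delta_L. \tag{10}
$$

To reach low fields and temperatures, we must carry these facts over to large systems. Simply cutting a long ladder into pieces costs an energy of order $J$ per piece. With (2) and (10), this gives only $m\ge cxh/J$, which is compatible with an AFH chain. The next lemma reduces the error from $J$ to nearly $J/L$.

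The strategy of its proof is due to Mishra and Senthilkumar [15], who used it to isolate boxes in the Hubbard model in higher dimensions. It combines two auxiliary polarizing fields, a correlation inequality obtained from stability, and an imaginary rotation [16]. We need a version that allows changes of the lattice itself and improves exponentially at $T>0$, and we prove it in full.

**Lemma 2.** *On an open or periodic $L\times2$ ladder with even $L\ge4$, consider four Hamiltonians $\mathcal H^{ab}=\mathcal H^{00}+aV_1+bV_2$, where $a,b\in\{0,1\}$. Suppose each has the form (1), with arbitrary couplings $0\le J_{ij}\le J$ and site-dependent fields $|h_i|\le J$. Suppose $V_k$ acts on a set of sites $X_k$, and that $X_1$ and $X_2$ are at least $d$ apart along the ladder, where $1\le d\le L$. Put $\kappa=JL/d^2$. Then for $0\le T\le J$ the free energies obey*
$$
|F^{11}-F^{10}-F^{01}+F^{00}|\le C\kappa\,(\ln L)^2\,e^{-T/(16\kappa)}. \tag{11}
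$$

A vacancy is included as a spin with no couplings and no field. Its contribution $-T\ln2$ cancels in (11).

*Proof.* Take $T>0$, since $T=0$ follows by continuity. For any one of the four Hamiltonians, define
$$
W=T\ln{\rm Tr}\exp\Bigl\{-\beta\Bigl[\mathcal H^{ab}-\sum_{k=1,2}\sum_{i\in X_k}(z_kS_i^++w_kS_i^-)\Bigr]\Bigr\},\qquad z_k,w_k\ge0.
$$
Subscripts on $W$ denote derivatives.

*(i) Signs of the mixed derivatives.* Let $p=p_0+p_1s+p_2t+p_3st$ be real and stable. Then $p_0p_3-p_1p_2\le0$. Otherwise, for ${\rm Im}\,t>0$, its zero in $s$ would have
$$
{\rm Im}\,s=\frac{(p_0p_3-p_1p_2)\,{\rm Im}\,t}{|p_1+p_3t|^2}>0.
$$
Hence $\partial_s\partial_t\ln p\le0$ at real points where $p>0$.

Each Trotter approximant of the trace is positive, and it is affine in each of the separate variables of Lemma 1. Apply the inequality to one variable from $X_1$ and one from $X_2$, and sum over all such pairs. The approximants are entire and converge locally uniformly, so their derivatives converge. Remembering the sign in $-z$, we obtain
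$$
W_{z_1z_2}\le0,\quad W_{w_1w_2}\le0,\quad W_{z_1w_2}\ge0,\quad W_{w_1z_2}\ge0. \tag{12}
$$

Now set $z_1=se^{\theta}$, $w_1=se^{-\theta}$, $z_2=te^{\theta'}$ and $w_2=te^{-\theta'}$. At $\theta=\theta'=0$, $W_{st}$ is the sum of the four quantities in (12), while $-W_{\theta\theta'}/(st)$ is the sum of their absolute values. Since $\mathcal H^{ab}$ conserves $S^z_{\rm tot}$, $W$ depends on the angles only through $\theta-\theta'$. Therefore
$$
st\,|W_{st}|\le W_{\theta\theta}\qquad(\theta=\theta'=0). \tag{13}
$$

*(ii) Bound on $W_{\theta\theta}$.* Keep $\theta'=0$, and put $\phi_i=\max\{0,1-d(i,X_1)/d\}$. A similarity transformation by $\exp(\theta\sum_i\phi_iS_i^z)$ removes $\theta$ from the source terms. It multiplies the spin-flip terms on each leg bond by $e^{\pm\theta(\phi_i-\phi_j)}$. There are at most $2L$ leg bonds. So, for $|\theta|\le d$, the Hermitian part of the transformed Hamiltonian differs from its value at $\theta=0$ by an operator of norm at most
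$$
JL\,[\cosh(\theta/d)-1]\le\kappa\theta^2.
$$
For Hermitian $Y$ and $Y'$, the Trotter formula and Hölder's inequality give $|{\rm Tr}\,e^{Y+iY'}|\le{\rm Tr}\,e^Y$. Thus $W(\theta)-W(0)\le\kappa\theta^2$.

The trace is a power series in $z_1$ and $w_1$ with nonnegative coefficients. Transposition shows that it is even in $\theta$. Hence $e^{\beta[W(\theta)-W(0)]}=\langle\cosh n\theta\rangle$ for an integer-valued random variable $n$, and $W_{\theta\theta}(0)=T\langle n^2\rangle$. For integer $n$ we have $\cosh n\theta-1\ge n^2(\cosh\theta-1)$, so
$$
\langle n^2\rangle\le\frac{e^{\beta\kappa\theta^2}-1}{\cosh\theta-1}\qquad(0<\theta\le d).
$$

Letting $\theta\to0$ gives $W_{\theta\theta}(0)\le2\kappa$. If $T\ge2\kappa$, choose instead $\theta=T/(2\kappa)$, which lies in $[1,d]$. Then $\cosh\theta-1\ge e^\theta/6$, and $W_{\theta\theta}(0)\le12\kappa\theta e^{-\theta/2}$. In both cases, (13) yields
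$$
|W_{st}|\le\frac{C\kappa\,e^{-T/(8\kappa)}}{st}. \tag{14}
$$
From here on, both angles are zero.

*(iii) A strong field erases $V_k$.* The source on a site $i\in X_1$ is $-2sS_i^x$. The other terms involving $i$ have total norm at most $3J$. Comparing with a decoupled spin, we see that switching on this one source raises $W$ by at least $T\ln\cosh\beta s-6J\ge s-7J$. Since $W$ is convex in that source, $\langle2S_i^x\rangle\ge1-7J/s$.

Thus $X_1$ fails to be fully polarized along the $x$ axis with probability at most $7JL/s$. Its reduced state is within trace norm $2(7JL/s)^{1/2}$ of the polarized state. This holds for all $a\in[0,1]$, both values of $b$, and all $t$.

Let $e_1$ be the expectation of $V_1$ in the polarized state. Integrate $\partial_aW=-\langle V_1\rangle$ over $a$, using $\|V_1\|\le5JL$. This gives
$$
|W^{1b}-W^{0b}+e_1|\le CJL^{3/2}(J/s)^{1/2}.
$$
The constant $e_1$ cancels in $D(s,t)=W^{11}-W^{10}-W^{01}+W^{00}$. The same argument applies to $X_2$, so
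$$
|D(s,t)|\le CJL^{3/2}\left[J/\max(s,t)\right]^{1/2}. \tag{15}
$$

*(iv) Integration.* Put $\Lambda=L^3e^{T/(8\kappa)}$, $s_0=J/\Lambda$ and $s_1=J\Lambda^2$. The norm of the sources gives $|D(0,0)-D(s_0,s_0)|\le8Ls_0$. Also,
$$
D(s_0,s_0)=D(s_0,s_1)+D(s_1,s_0)-D(s_1,s_1)+\int_{s_0}^{s_1}\!\!\int_{s_0}^{s_1}D_{st}\,ds\,dt.
$$
By (14) and (15),
$$
|D(0,0)|\le CJL^{3/2}/\Lambda+C\kappa\,e^{-T/(8\kappa)}\ln^2\Lambda.
$$
Since $\kappa\ge J/L$ and $\ln\Lambda=3\ln L+T/(8\kappa)$, this proves (11). ∎

We now apply Lemma 2 to the size dependence of the free energy, for $|h|\le J$ and $T\le J$. Let $G_L$ be the averaged free energy of an open ladder of even length $L$. One cut changes a free energy by at most $3J/2$, so $G_L/L$ and $\overline{F_L}/L$ converge to the same limit $f$. Put $\delta_L=JL^{-1}(\ln L)^2e^{-cLT/J}$.

Let $V_1$ and $V_2$ each cut the ladder between two neighboring rungs. Apply (11) to open ladders divided into lengths $(L,L,L)$ and $(L,2L,L)$, and to a ring divided into $(L,L)$. In each case $\kappa\le16J/L$, and every piece has the impurity distribution of an open ladder. Averaging gives
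$$
|G_{3L}-2G_{2L}+G_L|\le C\delta_L,\qquad|G_{4L}-2G_{3L}+G_{2L}|\le C\delta_L,
$$
$$
|\overline{F_{2L}}-2G_{2L}+2G_L|\le C\delta_L.
$$

Set $g_L=G_{2L}-G_L$, so that $g_L/L\to f$. The first two inequalities give $|g_{2L}-2g_L|\le C\delta_L$. Summing over the lengths $L,2L,4L,\dots$ gives $|g_L/L-f|\le C\delta_L/L$. The third inequality then shows that, for every $L$ divisible by 4,
$$
\left|\frac{\overline{F_L}}L-f\right|\le CJ\,\frac{\ln^2L}{L^2}\,e^{-cLT/J}. \tag{16}
$$

For the susceptibility, let $u(h)=\overline{F_{2L}}/(2L)-\overline{F_L}/L$. By (16), $|u|\le CJe^{-cLT/J}$ for $|h|\le J$. The fourth derivative of $F_L$ is $-\beta^3$ times the fourth cumulant of $S^z_{\rm tot}$, so $|u''''|\le C\beta^3L^3$. For $|h|\le J/2$ and $0<\eta\le J/2$, Taylor's formula gives
$$
|u''(h)|\le4\eta^{-2}\sup|u|+\eta^2\sup|u''''|.
$$
Choosing $\eta=\frac J2e^{-cLT/(4J)}$ gives $|u''|\le CJ^{-1}(\beta JL)^3e^{-cLT/(2J)}$.

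This is summable over doublings of $L$, so $f$ is twice differentiable in $h$. For $L\ge\beta J$, the sum at $h=0$ is at most $CJ^{-1}(\beta J)^6e^{-cLT/J}$, with a smaller $c$. With (2) and the first inequality of (8), we obtain
$$
\chi\ge\frac\beta8\sqrt{\frac{2x}L}-\frac CJ(\beta J)^6e^{-cLT/J}.
$$

For $T\le xJ$ we have $\beta J\ge1/x\ge4$. Take $L$ to be the first multiple of 4 above $A\beta J\ln(\beta J)$, with $A\ge1$, so that (2) applies. The first term is at least $cJ^{-1}[A\ln(\beta J)]^{-1/2}$, and the second is at most $CJ^{-1}(\beta J)^{6-cA}$. For a large enough numerical constant $A$, the second is less than half the first. This proves (b).

For the magnetization, note that $T\ln\cosh(h/2T)\ge h/9$ when $T\le h$. Concavity of $f$, together with (2), (8) and (16), gives
$$
h\,m\ge f(0,T)-f(h,T)\ge\frac h{18}\sqrt{\frac{2x}L}-CJ\,\frac{\ln^2L}{L^2}. \tag{17}
$$

Put $y=J/(h\sqrt x)$. For $h\le xJ$ we have $y\ge x^{-3/2}\ge8$ and $\ln y\le\frac32\ln(J/h)$. Take $L$ to be the first multiple of 4 above $A(y\ln^2y)^{2/3}$, with $A\ge3$, so that $xL\ge1$. The ratio of the last term in (17) to the preceding one is at most $CA^{-3/2}\ln^2A$, which is below $1/2$ for large $A$. Hence $m\ge c\sqrt{x/L}$, which is (c).

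For the gap, we use the fact that $\Gamma$ is nearly additive over distant regions, whereas $|Q|$ is not. Fix an integer $R\ge1$, let $L$ be large, and put $\ell=\lfloor L/(4R)\rfloor\ge L/(8R)$. Choose $R$ windows of $2\ell$ rungs, separated by at least $2\ell$ rungs.

Let $\omega$ and $\omega'$ be two impurity samples that agree outside the windows and are independent inside them. Write $Q_k$ and $Q'_k$ for their imbalances in window $k$, and $Q$ and $Q'$ for their totals. Exchange their patterns in those windows where $Q_k'<Q_k$. This produces samples $\omega^-$ and $\omega^+$ whose total imbalances differ by
$$
U=\sum_{k=1}^R|Q_k-Q_k'|.
$$

The four samples fit Lemma 2. Here $X_1$ consists of the exchanged windows and $X_2$ of the others, each enlarged by one rung on both sides, and $d=\ell$. If either set is empty, the combination in (11) vanishes. Applying the lemma at $T=0$, in the fields $0$ and $h\le J$, gives
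$$
\Gamma(\omega^+)+\Gamma(\omega^-)\le\Gamma(\omega)+\Gamma(\omega')+CJR^2\,\frac{\ln^2L}L.
$$
If both $\omega$ and $\omega'$ have $\Delta_L\ge h$, eq. (10) turns this into
$$
U\le|Q|+|Q'|+\frac{CJR^2\ln^2L}{hL}. \tag{18}
$$

By Jensen's inequality and (2), $\overline U\ge R\,\overline{|Q_1|}\ge R\sqrt{x\ell}\ge(xLR/8)^{1/2}$. The variance of $U$ is at most $8x\ell R\le2xL$, and $\overline{(|Q|+|Q'|)^2}\le8xL$. Choose
$$
h=AR^{3/2}\,\frac{J\ln^2L}{x^{1/2}L^{3/2}},
$$
with the numerical constant $A$ so large that the last term of (18) is at most $\overline U/2$. For large $L$ this field is below $J$.

Now (18) requires $(\overline U-U)+|Q|+|Q'|\ge\overline U/2$. The left side has second moment at most $20xL$, so this event has probability at most $640/R$. The two samples are independent and identically distributed once the pattern outside the windows is fixed. Therefore ${\rm Prob}(\Delta_L\ge h)^2\le640/R$. Taking $R=\lfloor(\lambda/A)^{2/3}\rfloor$ proves (d) for $\lambda\ge A$. For smaller $\lambda$ it is trivial after enlarging $C$. This completes the proof of the Theorem.

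We now discuss the physical picture. A stretch of length $L$ carries a net moment of order $\sqrt{xL}$. By Lemma 2, regions a distance $L$ apart influence each other's energy by little more than $J/L$, the cost of a slow twist. Balancing $h\sqrt{xL}$ against $J/L$, in the manner of Imry and Ma [17], gives the exponents in (5) and (6). A calculation with one impurity on each sublattice, as in ref. 3, has $Q=0$ at every size and cannot show this growing moment.

Equation (5) shows that an arbitrarily weak field magnetizes the ladder, so no spin gap survives at any $x>0$. Equation (3) excludes any bound on the averaged staggered correlation that is summable in distance and uniform in $L$, and in particular exponential decay. The AFH chain has finite $\chi$ at $T=0$, a magnetization linear in $h$, and a gap of order $1/L$. Equations (4)–(6) exclude each of these for the randomly doped ladder. The exponent in (6) coincides with the spin-wave value [8,9], which is thus a lower bound on $z$ in the quantum problem.

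The restriction of impurities to even rungs serves only to keep the ladder connected. Parts (b) and (c) use just the independence of successive pairs of rungs and an estimate like (2), so they also hold for independent site dilution.

The proofs also cover the $S=1/2$ chain with couplings $-J\epsilon_i\epsilon_{i+1}$ and independent fair signs $\epsilon_i$, with $x$ replaced by a constant. A ferromagnetic bond replaces $B_{ij}$ by the exchange of the two spins. This preserves the cluster description and merely interchanges $u_2$ and $v_2$ in (9).

Some problems remain. We have not proved the predicted Curie law, which is stronger than (4), and (3) does not decide whether the ground state has Néel order. The bounds are one-sided, and at small $x$ the broad distribution of effective couplings should give still stronger singularities [7]. Frustrated exchange lies outside the method. For Sr(Cu$_{1-x}$Zn$_x$)$_2$O$_3$, the results concern energies above the scale of the interladder coupling.

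To summarize, random nonmagnetic impurities destroy the spin gap of a connected two-leg ladder at every concentration. Up to logarithms, the susceptibility diverges at least as $T^{-1/2}$, the magnetization rises at least as $h^{1/3}$, and the gap closes at least as fast as $L^{-3/2}$. These bounds follow from the Lieb–Mattis moment of a finite ladder together with the near additivity of the free energy.
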